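\documentclass{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmX}{Theorem}
\renewcommand\thethmX{\Alph{thmX}}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\C{\mathcal C}
\newcommand\Bas{\mathcal B}
\newcommand\Oc{\mathcal O}
\newcommand\K{\mathbf K}
\newcommand\SH{\mathbf{SH}}
\newcommand\PrL{\mathbf{Pr}^{\mathbf L}}
\newcommand\CAlg{\mathrm{CAlg}}
\newcommand\PFc{\mathrm{PF}^{\mathrm{cstr}}_\bullet}
\newcommand\PFm{\mathrm{PF}^{\mathrm{mot}}}
\newcommand\PPF{\mathrm{PPF}}
\newcommand\VFF{\mathrm{V6FF}}
\newcommand\Psh{\mathrm{Psh}}
\newcommand\Sm{\mathrm{Sm}}
\newcommand\GL{\mathrm{GL}}
\newcommand\St{\mathrm{St}}
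\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\B{\mathbf B}
\newcommand\aff{\mathbb A}
\newcommand\proj{\mathbb P}
\newcommand\Gm{\mathbb G_m}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}

\title[Sharp Geometric Criteria for 6-Functor Formalisms]{Sharp Geometric Criteria for 6-Functor Formalisms: Fundamental Classes and the Range of Voevodsky's Principle for Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magen proved an abstract form of Voevodsky's criterion for six-functor formalisms, assuming that proper maps are generated by closed maps and ambidextrous maps. He deduced that stable motivic homotopy theory is the initial motivic six-functor formalism on algebraic stacks with nice stabilizers. We improve both results.

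In the abstract setting, we replace the generation hypothesis by local embeddability, and obtain a criterion that is necessary and sufficient. For noetherian algebraic stacks with separated diagonals, we show that Voevodsky's axioms imply the six operations if and only if all stabilizers are affine. In the affine case no noetherian hypothesis is needed, and there is an initial motivic six-functor formalism. The hypothesis on diagonals cannot be dropped, even for Deligne--Mumford stacks over the complex numbers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting the stage}

Voevodsky's principle \cite{Voe01} asserts that a system of coefficients with localization, homotopy invariance and invertible Thom objects carries Grothendieck's six operations. It was proved for schemes in \cite{Ayo07,CD19}, for actions of linearly reductive groups in \cite{Hoy17}, and for stacks that are locally quotients by such groups in \cite{KR24}. Magen \cite{Mag25b} isolated an abstract theorem behind these results, which also controls morphisms of formalisms.

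Two restrictions remain. The abstract theorem requires a global presentation of proper maps, modelled on Chow's lemma. Its application requires linear reductivity, which excludes $\B\GL_2$ over $\Z$ or $\mathbb F_p$, and all wild Deligne--Mumford stacks. We remove both restrictions, and show where the principle stops being true.

\subsection{Voevodsky's principle without Chow's lemma}

We use the language of \cite{Mag25b}. Let $\C$ be an $\infty$-category with collections of \emph{smooth}, \emph{closed} and \emph{proper} maps, all stable under base change. The first two contain the equivalences and are stable under composition. Closed maps have smooth complements and closed diagonals.

A \textbf{pullback formalism} is a functor $D:\C^\op\to\CAlg(\PrL)$ such that, for smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Morphisms must commute with $f_\sharp$. We put $[X]=(X\to S)_\sharp1$. The formalism is \textbf{constructible} if its values are pointed, $D(\emptyset)=0$, and for each closed map $i$ with complement $j$ the functor $i_*$ is fully faithful with image $\ker j^*$. These formalisms form a category $\PFc(\C)$.

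A map $f$ is \textbf{$D$-quasi-proper} if $f_*$ preserves colimits, satisfies base change and the projection formula, and commutes with $q_\sharp$ for smooth $q$. A constructible $D$ with stable values is \textbf{projective} if every proper map is $D$-quasi-proper. Projective formalisms, with the morphisms that commute with proper pushforward, form a category $\PPF(\C)$. This is the input from which 6-functor formalisms are built.

A smooth map $g:V\to Y$ with closed diagonal $\Delta$ has a tangential Thom object $\omega_g=(V\times_YV\to V)_\sharp\Delta_*1$. It is \emph{stably $D$-ambidextrous} if $\omega_g$ is invertible and $g_\sharp\to g_*(\omega_g\otimes-)$ is an equivalence. Magen calls a stable constructible $D$ \emph{strongly projective} if the proper maps are generated by closed and stably ambidextrous maps, in the sense of \cite[Definition 6.4]{Mag25b}. His main theorem \cite[Theorem 6.10]{Mag25b} says that in this case
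\begin{equation}\tag{$*$}\label{eq:star}
D\in\PPF(\C),\quad\text{and}\quad\PPF(\C)_{D/}\to\PFc(\C)_{D/}\text{ is an equivalence.}
\end{equation}
We replace generation by a local condition.

\begin{defn}
A map is \textbf{$D$-embeddable} if it is a closed map followed by a smooth map $g$ with closed diagonal and $\omega_g$ invertible. A map $X\to Y$ is \textbf{locally $D$-embeddable} if it has closed diagonal, and there are smooth maps $t_a:X_a\to X$ such that the $t_a^*$ are jointly conservative and each $X_a\to Y$ is $D$-embeddable.
\end{defn}

The ambient map $g$ need not be proper. For example, separated maps of finite presentation between schemes are locally embeddable as soon as the Thom object of $\aff^1$ is invertible.

\begin{thmX}\label{thmX:abstract}
Let $D$ be a constructible pullback formalism with stable values, and suppose that every proper map is locally $D$-embeddable. The following are equivalent.
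\begin{enumerate}
\item $D$ is projective.
\item Every proper map has a fundamental class (Definition \ref{defn:class}).
\item $D$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{thmX}

Thus the word ``strongly'' can be deleted from Magen's theorem. A fundamental class is a candidate $F$ for $f_*$ together with one map $1\to F(1)$, subject to one invertibility condition. Example \ref{exa:top} shows that the theorem covers formalisms that are not strongly projective, and that it fails without embeddability.

\subsection{Applications to algebraic stacks}

Fix a ring $R$. All stacks are algebraic, quasi-compact and quasi-separated.

\begin{defn}
A \textbf{category of stacks} is a full subcategory $\C$ of stacks over $R$ that is closed under finite products, and contains the source of every finitely presented representable map to one of its objects. Write $E$ for the collection of these maps. The smooth, closed and proper maps of $\C$ are the smooth morphisms, closed immersions and proper morphisms in $E$.\footnote{Magen allows maps of finite type. We ask for finite presentation so that closed maps have quasi-compact complements. For noetherian stacks there is no difference.}

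A constructible pullback formalism on $\C$ is \textbf{motivic} if $[\aff^1_S]\to1$ is an equivalence for all $S$, and $\Th(V)=[V]/[V\setminus0]$ is invertible for every vector bundle $V$. These form a full subcategory $\PFm(\C)\subseteq\PFc(\C)$.
\end{defn}

\begin{thmX}\label{thmX:mot}
Let $\C$ be a category of stacks with affine stabilizers and separated diagonals. Then every motivic pullback formalism on $\C$ is strongly projective and satisfies \eqref{eq:star}. The category $\PFm(\C)$ has an initial object $\SH$, and $\PFc(\C)_{\SH/}\simeq\PFm(\C)$.
\end{thmX}

We construct $\SH$ explicitly. By initiality and \cite[Theorem 7.15]{Mag25b}, it agrees with the theory of \cite{KR24} on stacks with nice stabilizers that are of finite type over a noetherian ring. Let $\VFF(\C,E)$ be Magen's category of Voevodsky-6-functor formalisms, recalled in Section \ref{S:prelim}.

\begin{thmX}\label{thmX:6FF}
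For $\C$ as in Theorem \ref{thmX:mot}, every motivic pullback formalism, and every morphism of such, lifts uniquely to $\VFF(\C,E)$. In particular $\SH$ is the initial motivic 6-functor formalism, and
\[
\VFF(\C,E)_{\SH/}\to\PFc(\C)
\]
is fully faithful with essential image $\PFm(\C)$.
\end{thmX}

The stacks here need not be tame, need not be quotient stacks, and may have mixed characteristic. It is natural to hope for the same statements on all algebraic stacks. They are false, and affineness is exactly the right condition on stabilizers.

\begin{thmX}\label{thmX:sharp}\hfill
\begin{enumerate}
\item Let $\C$ be a category of noetherian stacks with separated diagonals. Every motivic pullback formalism on $\C$ is projective if and only if all stacks in $\C$ have affine stabilizers.
\item On the category of all Deligne--Mumford stacks of finite type over $\mathbb C$, there is a motivic pullback formalism $D$ and a finite map of one-dimensional stacks that is not $D$-quasi-proper.
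\end{enumerate}
\end{thmX}

We do not classify the stacks with non-separated diagonal for which the principle holds, and we do not treat derived stacks.

\subsection{Comparison with previous work}

Theorems \ref{thmX:mot} and \ref{thmX:6FF} extend \cite[Theorems 7.15 and 7.19]{Mag25b}, which build on \cite{Hoy17,KR24} and on the universal properties in \cite{DG22,DK24,CLL25}. The sequel \cite{Mag26} gives general techniques for proving localization, and reproves it for algebraic stacks. The lisse extension of motivic spectra \cite{KR24,Cho24} is available on general Artin stacks. It is one particular formalism, with descent along atlases built in, and it does not give a criterion. We know of no earlier result like Theorem \ref{thmX:sharp}.

Several ideas are borrowed. Describing functors by kernels is standard for 6-functor formalisms \cite{Zav23,HM24} and in twisted ambidexterity \cite{Cno23}; we use it before any exceptional functors exist. Our fundamental class of a projective bundle uses the Segre embedding, as does the collapse map of Voevodsky \cite{Voe03} and Hoyois \cite{Hoy17}. The use of Steinberg modules comes from Haboush \cite{Hab75}. Our proof of gluing follows the plan of \cite{MV99,Hoy17}, with a lifting argument in the style of Elkik \cite{Elk73}. The main geometric input is the local structure theorem of \cite{AHHLR24}.

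\subsection{Outline}

Section \ref{S:prelim} lists the results we quote. Section \ref{S:proper} proves Theorem \ref{thmX:abstract}, and Section \ref{S:duality} applies the method to projective bundles over arbitrary stacks. In Section \ref{S:local} we cover a stack with affine stabilizers by a quotient of an affine scheme, in a way that every motivic formalism detects. We construct $\SH$ in Section \ref{S:gluing}, and prove Theorems \ref{thmX:mot} and \ref{thmX:6FF} in Section \ref{S:6FF}. Section \ref{S:counter} proves Theorem \ref{thmX:sharp}.

\subsection{Notations and conventions}

Categories are $\infty$-categories, and $\C$ is always essentially small. Quotients are stack quotients. For a closed map $i:Z\to S$ we write $1_Z=i_*1$. A \emph{$D$-pseudocover} is a family of maps whose pullback functors are jointly conservative.

A \emph{torsor} always means a torsor under a vector bundle. Equivalently, it is $\lambda^{-1}(1)$ for a surjection of vector bundles $\lambda:\mathcal E\to\Oc$. A \emph{tower} is a finite composite of torsors. For a vector bundle $V$, the stack $\proj(V)$ parametrizes lines in $V$.

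\section{Preliminaries}\label{S:prelim}

\subsection{Pullback formalisms and 6-functor formalisms}

Let $D$ be a constructible pullback formalism with stable values, and let $\phi:D\to D'$ be a morphism in $\PFc(\C)$. Then $D'$ also has stable values. The references in this subsection are to \cite{Mag25b}.

\begin{itemize}
\item[(F1)] (Proposition 4.17, Theorem 4.19.) A closed map $i$ is $D$-quasi-proper, and $\phi$ commutes with $i_*$. If $j$ is its complement and $i^!$ is right adjoint to $i_*$, there are cofibre sequences $j_\sharp j^*\to\id\to i_*i^*$ and $i_*i^!\to\id\to j_*j^*$.

\item[(F2)] (Theorem 2.12.) Both $D$ and $D'$ have descent along every base change of a $D$-pseudocover consisting of smooth maps.

\item[(F3)] (Steps (2) and (3) in the proof of Theorem 6.10.) Let $P_\phi$ consist of the maps all of whose base changes $f$ exist, are $D$- and $D'$-quasi-proper, and satisfy $\phi f_*\xrightarrow\sim f_*\phi$. Then $P=P_\phi$ has the following properties.
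\begin{itemize}
\item[(P1)] $P$ contains the closed maps, and is stable under composition and base change.
\item[(P2)] Membership in $P$ can be tested on a smooth $D$-pseudocover of the target.
\item[(P3)] Let $f:X\to Y$ be a map, let $i:Z\to X$ be closed, and let $p:\tilde X\to X$ be a map in $P$ that is invertible away from $Z$. If $fi,fp\in P$, then $f\in P$.
\end{itemize}
\end{itemize}
By definition, a \emph{projectively $D$-saturated} collection also satisfies (P1)--(P3). In a category of stacks it contains the separated stably $D$-ambidextrous maps. Strong projectivity means that every such collection contains the proper maps.

A 6-functor formalism on $(\C,E)$ is a lax symmetric monoidal functor $D:\mathrm{Span}(\C,E)\to\PrL$. A map $f$ is \emph{suave} (resp.\ \emph{prim}) \emph{against} $q\in E$ if the base change square $f^*q_!\simeq q'_!f'^*$ is left (resp.\ right) adjointable in the direction of $f^*$. By Lemma 6.15, $\VFF(\C,E)$ consists of those $D$ such that $D^*$ is projective, and smooth (resp.\ proper) maps are suave (resp.\ prim) against all of $E$. Its morphisms are those lying over $\PPF(\C)$. We recall the extension results for this category where they are used, in Section \ref{S:6FF}.

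\subsection{Algebraic stacks}

A stack is \emph{basic} (resp.\ \emph{fundamental}) if it has a quasi-affine (resp.\ affine) map to some $\B\GL_n$. It is \emph{linearly fundamental} if it is fundamental and the global sections functor on quasi-coherent sheaves is exact.

\begin{itemize}
\item[(S1)] Every stack is a cofiltered limit, with affine transition maps, of stacks of finite type over $\Z$ \cite{Ryd23}. If it has affine stabilizers and separated diagonal, so do the approximations eventually \cite[Theorem 2.8]{HR15}, \cite[Theorem C]{Ryd15}. Finitely presented sheaves and morphisms descend, with their usual properties \cite[Appendix B]{Ryd15}.

\item[(S2)] A basic stack $S$ has affine diagonal. Every quasi-coherent sheaf on a quasi-affine $S$-stack is a quotient of a sum of vector bundles pulled back from $S$ \cite{Gro17}.

\item[(S3)] A nonempty reduced noetherian stack with affine stabilizers has a nonempty open substack that is basic, and is a gerbe over an integral affine scheme \cite[Proposition 2.6]{HR15}, \cite[Th\'eor\`eme 11.5]{LMB00}.

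\item[(S4)] A fundamental algebraic space is affine \cite[Theorem 4.3.1]{Alp14}. Hence a representable map from a fundamental stack to a stack with affine diagonal is affine.

\item[(S5)] Let $S$ have affine stabilizers and separated diagonal, and let $\mathcal G$ be the residual gerbe at a point. Let $W_0\to\mathcal G$ be smooth and representable, with $W_0$ linearly fundamental. Then $W_0\to S$ factors through a smooth representable map $W\to S$ with $W$ fundamental \cite[Theorems 1.4 and 1.5]{AHHLR24}.
\end{itemize}
We also use that the diagonal of a representable map of stacks is quasi-affine, being a monomorphism of finite type.

\section{Cohomological Properness}\label{S:proper}

Let $D$ be a constructible pullback formalism with stable values. Fix $Y\in\C$. In this section products are taken over $Y$.

For a map $f:X\to Y$ admitting all base changes, put $D_X(T)=D(X\times T)$. This is a module over $D=D_Y$ in $\PrL$-valued presheaves on $\C_{/Y}$. Let $\K$ be the 2-category of these modules, of the $D$-linear transformations that commute with $q_\sharp$ for all smooth $q:T'\to T$, and of $D$-linear modifications. Evaluation at $1$ identifies $\K(D,D_X)$ with $D(X)$.

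A morphism has an adjoint in $\K$ exactly when it has colimit-preserving pointwise adjoints that commute, through the mate transformations, with pullback, the $D$-action and $q_\sharp$. Thus $\K$ contains all pullbacks $h^*$, the functors $K\otimes-$ for $K\in D(X)$, the adjunctions $g_\sharp\dashv g^*$ for smooth $g$, and the adjunctions $i^*\dashv i_*$ for closed $i$. Moreover, $f^*:D\to D_X$ has a right adjoint in $\K$ if and only if every base change of $f$ is $D$-quasi-proper.

\begin{defn}\label{defn:class}
A \emph{functional} on $X$ is an object $F$ of $\mathcal I(X)=\K(D_X,D)$. It has components $F_T:D(X\times T)\to D(T)$. Suppose that the diagonal $\Delta$ of $f$ is closed. The \emph{kernel} of $F$ is $\kappa(F)=F_X(\Delta_*1)\in D(X)$. A \emph{fundamental class} of $f$ is a functional $F$ with a map $u:1\to F_Y(1)$ such that the composite
\[
e:1\xrightarrow{f^*u}F_X(1)\to F_X(\Delta_*1)=\kappa(F)
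\]
is an equivalence.
\end{defn}

The main result of this section treats one map at a time.

\begin{thm}\label{thm:class}
For a locally $D$-embeddable map $f:X\to Y$ admitting all base changes, the following are equivalent.
\begin{enumerate}
\item Every base change of $f$ is $D$-quasi-proper.
\item $f$ has a fundamental class.
\item $f\in P_\phi$ for every morphism $\phi:D\to D'$ in $\PFc(\C)$.
\end{enumerate}
\end{thm}

We prove this after three lemmas. Let $\pi_1,\pi_2$ be the projections of $X\times X$, where the second factor is the parameter $T$. Note that $F_X$ extends to a morphism $D_{X\times X}\to D_X$. Since $\Delta_*\simeq\Delta_*1\otimes\pi_2^*(-)$, linearity gives
\begin{equation}\label{eq:kernel}
F_X\Delta_*\simeq\kappa(F)\otimes-.
\end{equation}
A functional also commutes with $i_*$ for closed maps $i$ of parameters, because $i^*$ is essentially surjective and $i_*i^*\simeq i_*1\otimes-$.

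\begin{lem}\label{lem:kernel}
If $f$ is $D$-embeddable, then $\kappa:\mathcal I(X)\to D(X)$ is an equivalence.
\begin{proof}
Write $f=gi$ with $i:X\to V$ closed. The graph of $i$ is a base change of the diagonal of $g$, so $\kappa(g_\sharp i_*)\simeq i^*\omega_g$. Put
\[
G=g_\sharp i_*(i^*\omega_g^{-1}\otimes-).
\]
Then $\kappa(G(K\otimes-))\simeq K$, naturally in $K\in D(X)$.

Let $G':D_{X\times X}\to D_X$ be given by the same formula in the second variable. By \eqref{eq:kernel} with the factors exchanged, $G'\Delta_*\simeq\id$. Any functional $F$ commutes with the three operations making up $G'$, since they act on the parameter. So $FG'\simeq GF_X$, naturally in $F$. Therefore
\[
F\simeq FG'\Delta_*\simeq GF_X\Delta_*\simeq G(\kappa(F)\otimes-),
\]
and $K\mapsto G(K\otimes-)$ is inverse to $\kappa$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:cons}
If $f$ is locally $D$-embeddable, then $\kappa$ is conservative.
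\begin{proof}
The functor $\kappa$ is exact, so suppose $\kappa(F)=0$. Let $t:X_a\to X$ be a member of the given pseudocover. Its graph $\Gamma:X_a\to X\times X_a$ is a base change of $\Delta$. The object $(t\times\id)_\sharp(\Delta_{X_a})_*1$ vanishes away from $\Gamma$, so it has the form $\Gamma_*N\simeq\Gamma_*1\otimes\pi_2^*N$. Hence
\[
\kappa(Ft_\sharp)\simeq F_{X_a}(\Gamma_*N)\simeq t^*\kappa(F)\otimes N=0,
\]
and $Ft_\sharp=0$ by Lemma \ref{lem:kernel}. By (F2), the images of the $t_\sharp$ generate each $D_X(T)$ under colimits. So $F=0$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:adj}
If $f$ is locally $D$-embeddable and $(F,u)$ is a fundamental class, then $F$ is right adjoint to $f^*$ in $\K$.
\begin{proof}
The map $u$ defines $\eta:\id\to Ff^*$. Using \eqref{eq:kernel}, define
\[
\epsilon:f^*F\simeq F_X\pi_1^*\to F_X\Delta_*\Delta^*\pi_1^*\simeq\kappa(F)\otimes-\xrightarrow{e^{-1}}\id.
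\]
The composite $\epsilon f^*\circ f^*\eta$ is determined by its value at $1$, which is $e^{-1}e$. So the first triangle identity holds.

Let $\theta=F\epsilon\circ\eta F$. The first identity and the interchange law give $\theta\theta\simeq\theta$ and $\theta f^*\circ\eta\simeq\eta$. The latter says that $\theta_1\circ u\simeq u$. Pull this back to $X$, and use the naturality of $\theta$ along $1\to\Delta_*1$. We get $\kappa(\theta)\circ e\simeq e$. By Lemma \ref{lem:cons}, $\theta$ is invertible. An invertible idempotent is the identity, which is the second triangle identity.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (3) implies (1). If (1) holds, then $f_*$ is a functional, and the unit $1\to f_*1$ is a fundamental class because $\pi_2\Delta=\id$.

Assume (2). Regard $\phi$ as a single presheaf $D_\phi$ on $\C\times\Delta^1$, equal to $D$ over $1$ and to $D'$ over $0$. Call a map smooth or closed if it is such a map in one of the two copies of $\C$. By (F1), the functors $g_\sharp$ and $i_*$ satisfy base change along all maps of $\C\times\Delta^1$. So the definitions and lemmas above apply verbatim to $D_\phi$, with $f$ placed over $1$. Write $\mathcal I_\phi(X)$ for the resulting category of functionals. Kernels still lie in $D(X)$.

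We claim that the restriction $\mathcal I_\phi(X)\to\mathcal I(X)$ is an equivalence. For embeddable $X$ this follows from Lemma \ref{lem:kernel}. In general, consider the terms $X_\alpha=X_{a_0}\times_X\dots\times_XX_{a_n}$ of the semi-simplicial \v Cech nerve of the pseudocover. Each is embeddable: it is closed in $X_{a_0}\times\dots\times X_{a_n}$, and the tangential Thom object of a product is the external product of those of the factors.

By (F2), $D_X$ is the limit of the $D_{X_\alpha}$ along pullbacks, and hence their colimit along the left adjoints. A linear transformation out of $D_X$ commutes with $q_\sharp$ if its composites with these left adjoints do. Thus $\mathcal I(X)\simeq\varprojlim\mathcal I(X_\alpha)$. The same holds for $\mathcal I_\phi$, and the claim follows.

The fundamental class therefore extends to $D_\phi$, and Lemma \ref{lem:adj} shows that all base changes of $f$ are $D_\phi$-quasi-proper. Over $0$ this is $D'$-quasi-properness. Base change in the direction of $\Delta^1$ is the equivalence $\phi f_*\simeq f_*\phi$.
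\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX:abstract}]
Theorem \ref{thm:class} shows that (1) and (2) are equivalent, and (3) includes (1). Assume (1). By Theorem \ref{thm:class}, every $\phi:D\to D'$ is a morphism of projective formalisms. Proper maps are locally $D'$-embeddable, by (F2) and because $\phi$ preserves $\omega_g$. So the same conclusion holds for every morphism out of $D'$, which proves \eqref{eq:star}.
\end{proof}

\begin{exa}\label{exa:top}
Let $\C$ consist of the locally compact subspaces of Euclidean spaces, with the usual closed and proper maps. Let the smooth maps to $T$ be the projections from open subsets of $T\times\mathbb R^n$. Sheaves of spectra form a projective pullback formalism $D$ \cite{Vol21}, and every map is $D$-embeddable through its graph. So Theorem \ref{thmX:abstract} applies. But $D$ is not strongly projective. Ambidextrous maps have compact fibres, hence finite fibres, and the maps with finite fibres form a projectively saturated collection.

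If only open embeddings are declared smooth, then $D$ is still projective, but \eqref{eq:star} fails. Indeed, taking stalks gives a morphism to $T\mapsto\prod_{t\in T}\mathrm{Sp}$ that does not commute with pushforward along $[0,1]\to\mathrm{pt}$.
\end{exa}

\section{Duality and Ambidexterity}\label{S:duality}

Let $\C$ be any category of stacks, with no condition on stabilizers or diagonals, and let $D$ be motivic. The invertible object $\Th(\aff^1)$ is a suspension, so $D$ has stable values.

\begin{thm}\label{thm:bundle}
Let $V$ be a vector bundle of positive rank on $S\in\C$. Then $\proj(V)\to S$ is stably $D$-ambidextrous, and lies in $P_\phi$ for every morphism $\phi$ out of $D$.
\end{thm}

We first show that $\aff^1$-invariance already gives invariance under torsors.

\begin{lem}\label{lem:torsor}
If $p:T\to S$ is a torsor, then $[T]\simeq1$. Hence $p^*$ is fully faithful and detects invertible objects.
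\begin{proof}
For vector bundles, $[T]\simeq1$ by the scaling homotopy. In general write $T=\lambda^{-1}(1)$, and view $\lambda$ as a smooth map $\mathbb E\to\aff^1_S$ from a vector bundle. Let $C\in D(\aff^1_S)$ and $C_1\in D(S)$ be the cofibres of $[\mathbb E]\to1$ and $[T]\to1$.

The fibre of $\lambda$ over $0$ is a vector bundle, so $C$ vanishes there. Over $\Gm$ we have $\mathbb E\cong T\times\Gm$. By (F1), $C$ is the extension by zero of the pullback of $C_1$ to $\Gm\times S$. Apply $(\aff^1_S\to S)_\sharp$. Since $\mathbb E$ and $\aff^1_S$ are vector bundles over $S$, we get $0\simeq[\Gm]\otimes C_1$. The unit is a retract of $[\Gm]$, so $C_1=0$. The last assertions follow from the projection formula and (F2).
\end{proof}
\end{lem}

Let $g:\bar A\to S$ be a projective bundle, $H\subset\bar A$ a hyperplane subbundle, and $j:A\to\bar A$ its complement. Then $A\to S$ is a torsor. Consider the functional $\Phi=g_\sharp(j_*1\otimes-)$ on $\bar A$.

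\begin{lem}\label{lem:contract}
Let $T\to S$ be smooth, let $x$ be a section of $A_T\to T$, and let $\Lambda\subseteq\bar A_T$ be a projective subbundle containing $x$. Then $\Phi_T(1_\Lambda)\to\Phi_T(1_x)$ is an equivalence of invertible objects.
\begin{proof}
Since $j_*$ commutes with smooth pullback, we may assume $T=S$. The target is the Thom object of $A$, regarded as a vector bundle with origin $x$. So it is invertible.

Projection from $x$ makes $L=\bar A\setminus x$ a line bundle $\pi:L\to H$, whose zero section $z$ is the inclusion of $H$. We have $\Lambda\cap L=\pi^{-1}(\Lambda\cap H)$. By (F1) and the projection formula, the fibre of our map is
\[
(H\to S)_\sharp\bigl(\pi_\sharp(j_*1|_L)\otimes1_{\Lambda\cap H}\bigr).
\]
Now $j_*1|_L$ is the cofibre of $z_*z^!1\to1$. Consider the maps $\pi_\sharp z_*z^!\pi^*1\to\pi_\sharp\pi^*1\to1$. The second is invertible by Lemma \ref{lem:torsor}. The composite is the counit of $\pi_\sharp z_*\dashv z^!\pi^*$, and is invertible because $\pi_\sharp z_*\simeq\Th(L)\otimes-$ is an equivalence. So the first map is invertible, and $\pi_\sharp(j_*1|_L)=0$.
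\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Let $f:X=\proj(V)\to S$, with tautological line $\ell$. Let $T\to X$ be the torsor of projectors of $V$ onto $\ell$. Over $T$, the diagonal section of $X\times_SX\to X$ has an open neighbourhood which is a vector bundle. Hence $\omega_f$ is invertible by Lemma \ref{lem:torsor}, and $f$ is $D$-embeddable.

Take $\bar A=\proj(\End V)$ and $H=\{\tr=0\}$. The object $\mu=\Phi_S(1)$ is invertible, by Lemma \ref{lem:contract} for the tautological section over the torsor $A$. Let $i:X\times_S\proj(V^\vee)\to\bar A$ be the Segre embedding, and let $h$ be the projection of its source to $X$. Define
\[
F=\mu^{-1}\otimes\Phi i_*h^*,\qquad u:1\simeq\mu^{-1}\otimes\Phi_S(1)\to\mu^{-1}\otimes\Phi_S(i_*1)=F_S(1).
\]
Up to the twist by $\mu$, the map $e$ is $\Phi_X(1)\to\Phi_X(1_\Lambda)$, where $\Lambda=\proj(\ell\otimes V^\vee)\subseteq\bar A_X$. Over $T$, the universal projector is a section $x$ of $\Lambda\cap A$. By Lemma \ref{lem:contract}, both $\Phi_T(1)$ and $\Phi_T(1_\Lambda)$ map by equivalences to $\Phi_T(1_x)$. So $e$ is invertible over $T$, and hence over $X$.

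Theorem \ref{thm:class} now gives $f\in P_\phi$. The duality map $f_\sharp\to f_*(\omega_f\otimes-)$ is induced by the exchange map between $f_\sharp$ and $f_*$ \cite[Definition 5.11]{Mag25b}, so it is invertible too.
\end{proof}

\section{Local Structure and Chow's Lemma}\label{S:local}

\begin{defn}
The \emph{$\sigma$-families} are the finite families of maps of stacks obtained by composing the following: torsors; pairs consisting of a finitely presented closed substack and its complement; and the empty family over the empty stack. A \emph{$\tau$-cover} of $S$ is a finite family of smooth representable maps to $S$ such that every member of some $\sigma$-family over $S$ factors through one of them.
\end{defn}

Both notions are stable under base change and composition. By (F1) and Lemma \ref{lem:torsor}, $\tau$-covers are pseudocovers for every motivic formalism. So motivic formalisms have $\tau$-descent, by (F2). The two results of this section are the following.

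\begin{thm}\label{thm:cover}
A stack $S$ with affine stabilizers and separated diagonal has a $\tau$-cover $W\to S$ with $W$ fundamental.
\end{thm}

\begin{thm}\label{thm:generate}
Let $\C$ be as in Theorem \ref{thmX:mot}, and let $D$ be motivic. A collection $P$ that satisfies (P1)--(P3) and contains the projective bundles contains every proper map.
\end{thm}

Before proving these, we record how torsors can replace linear reductivity.

\begin{lem}\label{lem:lift}
Let $S$ be basic.
\begin{enumerate}
\item Let $\mathcal F\to\mathcal G$ be a surjection of quasi-coherent sheaves on an affine $S$-stack. Any section of $\mathcal G$ lifts to $\mathcal F$ after base change along a torsor $S'\to S$.
\item (Jouanolou's trick.) If $X\to S$ is quasi-affine, some torsor over $X$ is affine over $S$.
\end{enumerate}
\begin{proof}
For (1), push forward to $S$. The section gives a surjection $\mathcal F\times_{\mathcal G}\Oc\to\Oc$. By (S2), some vector bundle $\mathcal E$ maps to its source so that $\lambda:\mathcal E\to\Oc$ is surjective. Take $S'=\lambda^{-1}(1)$.

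For (2), embed $X$ as an open substack of an affine $S$-stack $\bar X$. By (S2) there is a vector bundle $\mathcal E$ on $\bar X$ and a map $\lambda:\mathcal E\to\Oc$ that is surjective exactly over $X$. Then $\lambda^{-1}(1)$ is affine over $\bar X$, and a torsor over $X$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:steinberg}
Some torsor over $\B\GL_{n,\mathbb F_p}$ is linearly fundamental.
\begin{proof}
Let $G=\GL_n$ and $\rho=(n-1,\dots,0)$. Let $\St_r$ be the induced module of highest weight $(p^r-1)\rho$. It is simple and is a Weyl module, and $\St_r\cong\bigotimes_{a<r}\St_1^{[a]}$, where $[a]$ denotes Frobenius twist \cite[II.3.17--18]{Jan03}.

For a finite-dimensional representation $N$ and $r\gg0$, the tensor identity and Kempf's vanishing theorem give a good filtration of $\St_r\otimes N$. So $\Ext^1_G(\St_r,\St_r\otimes N)=0$ by \cite[II.4.13]{Jan03}. Consequently, given a surjection $M\to\mathbb F_p$ of finite-dimensional representations, the map $\tr:\End(\St_r)\to\mathbb F_p$ lifts to $M$ for $r\gg0$.

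Let $T=\{\varphi\in\End(\St_1):\tr\varphi=1\}/G$. Over $T$, the section $\bigotimes_{a<r}\varphi^{[a]}$ of $\End(\St_r)$ has trace $1$. So every such $M\to\mathbb F_p$ splits over $T$.

Now let $\mathcal F\to\mathcal G$ be a surjection on $T$, viewed as a map of equivariant modules. Let $s\ne0$ be an invariant element of $\mathcal G$. Any lift of $s$ generates a finite-dimensional representation $M\subseteq\mathcal F$ mapping onto $\mathbb F_ps$. A splitting gives an invariant lift $\Oc_T\to M\otimes\Oc_T\to\mathcal F$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By (S1), assume that $S$ is of finite type over $\Z$. We show by noetherian induction that for each closed $Z\subseteq S$ there is a smooth representable $W\to S$, with $W$ fundamental, whose base change to $Z$ is a $\tau$-cover. We may assume that $Z$ is reduced and nonempty.

Choose an open substack of $Z$ as in (S3). Its generic residual gerbe $\mathcal G$ is basic, and is a limit of open substacks of $Z$ with affine transition maps. By Lemma \ref{lem:lift}(2), some torsor over $\mathcal G$ is affine over $\B\GL_{n,\mathbb F}$, where $\mathbb F$ is a prime field. If $\mathbb F=\mathbb Q$, this torsor is linearly fundamental. Otherwise, pull back to it the torsor of Lemma \ref{lem:steinberg}. In both cases we get a tower $W_0\to\mathcal G$ with $W_0$ linearly fundamental.

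By (S5), $W_0\to S$ factors through a smooth representable $W_1\to S$ with $W_1$ fundamental. The tower and its map to $W_1$ spread out over a nonempty open $Z^\circ\subseteq Z$. Induction gives $W_2$ for $Z\setminus Z^\circ$, and $W_1\sqcup W_2$ works for $Z$.
\end{proof}

\begin{lem}[Chow's lemma]\label{lem:chow}
Let $Y$ be noetherian and fundamental. Let $X\to Y$ be proper and representable, with $X$ reduced and nonempty. There is a closed substack $\tilde X$ of a projective bundle over $Y$, and a $Y$-map $\tilde X\to X$ that is invertible over a nonempty open substack.
\begin{proof}
By Theorem \ref{thm:cover} and (S4), there is a smooth surjection $q:X'\to X$ with $X'=\Spec_Y\mathcal A$. Its graph is closed in $X'\times_YX$. So $q$ is affine, and the ideal $\mathcal J$ of the graph is the kernel of $\mathcal A_X\to q_*\Oc$. This ideal is of finite type. By (S2), there is a map $\mathcal F\to\mathcal A$ from a vector bundle on $Y$ such that $\mathcal K=\ker(\mathcal F_X\to q_*\Oc)$ generates $\mathcal J$.

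On a nonempty open $U\subseteq X$, the sheaf $\mathcal F_X/\mathcal K$ is locally free of constant rank. This gives a map from $U$ to a Grassmannian $\mathrm{Gr}$ of $\mathcal F$. Let $\tilde X\subseteq X\times_Y\mathrm{Gr}$ be the reduced closure of its graph, and let $\tilde{\mathcal K}$ be the tautological subbundle on $\tilde X$. Then $\tilde X\to X$ is invertible over $U$.

The maps $\mathcal K_{\tilde X}\to\mathcal F_{\tilde X}/\tilde{\mathcal K}$ and $\tilde{\mathcal K}\to(q_*\Oc)_{\tilde X}$ vanish on $U$ and have flat targets, so they vanish. Thus $\tilde{\mathcal K}$ generates the ideal of $X'\times_X\tilde X$ in $X'\times_Y\tilde X$. For any point $T\to\tilde X$, its image in $\mathrm{Gr}$ therefore determines the closed substack $X'\times_XT\subseteq X'\times_YT$. This substack determines $T\to X$, since $q$ is faithfully flat. So $\tilde X\to\mathrm{Gr}$ is a proper monomorphism, hence a closed immersion. Compose it with the Pl\"ucker embedding.
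\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:generate}]
By (S1), a proper map in $\C$ is a base change of a proper representable map $f:X\to Y$, where $Y$ is of finite type over $\Z$ with affine stabilizers and separated diagonal. Call such an $f$ \emph{good} if all its base changes to objects of $\C$ lie in $P$. We show that $f$ is good. By (P2) and Theorem \ref{thm:cover}, we may assume that $Y$ is fundamental.

By noetherian induction, assume that the restriction of $f$ to every smaller closed substack is good. If $X$ is not reduced, apply (P3) with $Z=\tilde X=X_{\mathrm{red}}$. If $X$ is reduced and nonempty, take $p:\tilde X\to X$ from Lemma \ref{lem:chow}. Since $f$ is separated, both $p$ and $fp$ are closed immersions followed by projective bundles. They are good by (P1), and (P3) applies.
\end{proof}

\section{Gluing and Localization}\label{S:gluing}

Let $\C$ be as in Theorem \ref{thmX:mot}. The goal of this section is the following.

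\begin{thm}\label{thm:initial}
The category $\PFm(\C)$ has an initial object $\SH$.
\end{thm}

We first construct $\SH$ on the full subcategory $\Bas\subseteq\C$ of basic stacks, where only quasi-affine smooth morphisms count as smooth maps.

\subsection{Gluing over basic stacks}

For $S\in\Bas$, let $\Sm_S$ be the category of smooth quasi-affine $S$-stacks, with the topology $\tau$ of quasi-affine $\tau$-covers. Let $H(S)\subseteq\Psh(\Sm_S)$ consist of the $\aff^1$-invariant sheaves. Then $S\mapsto\Psh(\Sm_S)$ is the initial pullback formalism on $\Bas$, and its localization $H$ is again a pullback formalism \cite[Corollary 4.9 and \S5]{DG22}, \cite[Theorem 1.4.3 and \S3]{Mag25a}. Torsors become equivalences in $H$, because they are $\tau$-locally vector bundles.

Fix a closed map $i:Z\to S$ in $\Bas$, with complement $U$.

\begin{lem}\label{lem:elkik}
For every $W\in\Sm_Z$ there are $V\in\Sm_S$ and a tower $V_Z\to W$ over $Z$.
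\begin{proof}
We are free to replace $W$ by a torsor over it, and to base change along towers over $S$. So assume that $W$ is affine over $Z$. By (S2), $W$ is the zero locus of a map of $Z$-stacks $\varphi:\mathbb E_Z\to\mathbb F_Z$, where $\mathbb E,\mathbb F$ are vector bundles on $S$. The image of $d\varphi$ along $W$ is the normal bundle $N$ of $W$, and is a subbundle of $\mathbb F_W$.

By Lemma \ref{lem:lift}(1), we may assume that there is a projector $e$ of $\mathbb F_W$ with kernel $N$. We may also assume that $e$ extends to an endomorphism over $\mathbb E$, and that $\varphi$ extends to $\mathbb E\to\mathbb F$. Define
\[
\psi:\mathbb E\times_S\mathbb F\to\mathbb F,\qquad\psi(x,y)=\varphi(x)+e(x)^2y.
\]
It vanishes on $N$. At a point of $N$ we have $ey=0$, so the derivative in $x$ is congruent to $d\varphi$ modulo the image of $e$. The derivative in $y$ is $e$. Hence $d\psi$ is surjective along $N$.

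Let $V\subseteq\psi^{-1}(0)$ be the open substack where $d\psi$ is surjective. Both $V_Z$ and its closed substack $N$ are smooth over $Z$ of relative dimension $\operatorname{rk}\mathbb E$. So $N$ is open and closed in $V_Z$. After removing $V_Z\setminus N$ from $V$, we have $V_Z=N$, a vector bundle over $W$.
\end{proof}
\end{lem}

\begin{prp}\label{prp:gluing}
The functor $i_*$ identifies $H(Z)$ with the subcategory $H_Z(S)\subseteq H(S)$ of sheaves that are contractible on every $Y$ with $Y_Z=\emptyset$. Equivalently, $i^*$ is the universal map in $\CAlg(\PrL)$ sending $[U]$ to an initial object.
\begin{proof}
Let $\tau_Z$ be generated by $\tau$ and the empty covers of those $Y$ with $Y_Z=\emptyset$. Then $H_Z(S)$ consists of the $\aff^1$-invariant $\tau_Z$-sheaves. On presheaves, $i_*F(Y)=F(Y_Z)$. This functor preserves colimits and sends $H(Z)$ into $H_Z(S)$. It is conservative on $H(Z)$ by Lemma \ref{lem:elkik}.

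The same lemma shows that every cover of $Y_Z$ is refined by the restriction of a $\tau_Z$-cover of $Y$. So $i_*$ sends covering sieves to $\tau_Z$-local equivalences. It also preserves $\aff^1$-homotopies. Therefore it sends $H(Z)$-equivalences to $H_Z(S)$-equivalences. It remains to show that the unit $X\to i_*X_Z$ is an $H_Z(S)$-equivalence for $X\in\Sm_S$. By Lemma \ref{lem:lift}(2), we may take $X$ affine over $S$.

By universality of colimits, it suffices to treat the base change of the unit along a section $t:Y_Z\to X$, with $Y\in\Sm_S$. This is $\Theta(X_Y,t)\to Y$, where $\Theta(X_Y,t)$ is the presheaf on $(\Sm_S)_{/Y}$ sending $Y'$ to the set of $Y$-maps $Y'\to X_Y$ that extend $t$. The question is $\tau$-local on $Y$.

Embed $X_Y$ as a closed substack of a vector bundle $\mathbb E$ on $Y$, with normal bundle $N$. By Lemma \ref{lem:lift}(1), we may assume that $t$ extends to a section of $\mathbb E$, and that $\mathbb E|_{X_Y}\to N$ has a splitting $s$. The map $N\to\mathbb E$, $(x,v)\mapsto x+s(v)$, is \'etale on a quasi-compact neighbourhood $N^\circ$ of the zero section.

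The induced map $\Theta(N,t)\to\Theta(\mathbb E,t)$ is a $\tau_Z$-local isomorphism. Indeed, two lifts of the same map $Y'\to\mathbb E$ agree on a quasi-compact open neighbourhood of $Y'_Z$. A lift exists on the \'etale $Y'$-stack $Y'\times_{\mathbb E}N^\circ$, once we remove the complement of the section $t$ from its fibre over $Z$. What remains is a $\tau_Z$-cover of $Y'$.

Finally, scaling towards the extension of $t$ shows that $\Theta(\mathbb E,t)\to Y$ is an $\aff^1$-homotopy equivalence. Since $\Theta(X_Y,t)$ is a retract of $\Theta(N,t)$ over $Y$, we are done.
\end{proof}
\end{prp}

For $S\in\Bas$, let $\SH(S)$ be the initial stable object of $\CAlg(\PrL)$ under $H(S)$ in which the Thom objects of all vector bundles are invertible \cite{Rob15}, \cite[\S6.1]{Hoy17}.

\begin{prp}\label{prp:basic}
$\SH$ is a constructible pullback formalism on $\Bas$ with $\tau$-descent. For every $D\in\PFm(\C)$ there is a unique morphism $\SH\to D|_\Bas$.
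\begin{proof}
Let $T\to S$ be quasi-affine. By (S2), any vector bundle $\mathcal V$ on $T$ fits in an exact sequence $0\to\mathcal K\to\mathcal E_T\to\mathcal V\to0$, with $\mathcal E$ a vector bundle on $S$. Pullback to the torsor of splittings is fully faithful, so $\Th(\mathcal E_T)\simeq\Th(\mathcal K)\otimes\Th(\mathcal V)$. Hence
\[
\SH(T)\simeq H(T)\otimes_{H(S)}\SH(S).
\]
For smooth $T\to S$, the $H(S)$-linear adjunction $f_\sharp\dashv f^*$ thus induces an $\SH(S)$-linear one. Base change holds on the image of $H(T)$, hence everywhere by linearity. For $T=Z$, Proposition \ref{prp:gluing} shows that $\SH(Z)$ is the quotient of $\SH(S)$ by the ideal generated by $[U]$. This is localization. Descent follows from (F2), since a $\sigma$-family over a basic stack consists of basic stacks.

The unique morphism $\Psh(\Sm_{-})\to D|_\Bas$ inverts $\tau$-covering sieves and $\aff^1$-projections, and makes Thom objects invertible. So it factors uniquely through $\SH$. The factorization commutes with $f_\sharp$, again by linearity.
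\end{proof}
\end{prp}

\subsection{Extension by limits}

Let $D$ be a presheaf on a small category with values in $\CAlg(\PrL)$. Extend it to presheaves of spaces by $D(Y)=\varprojlim_{T\to Y}D(T)$, with $T$ representable. Call a map of presheaves \emph{$D$-smooth} if pullback along each of its base changes has a left adjoint satisfying base change and the projection formula.

\begin{lem}\label{lem:kan}\hfill
\begin{enumerate}
\item To check $D$-smoothness, it suffices to consider base changes to representables and maps between representables.
\item The $D$-smooth maps to a fixed target are closed under colimits.
\item If $D$ is a stable constructible pullback formalism, then localization and base change for $i_*$ hold for every map $i$ of presheaves that is representable by closed maps.
\end{enumerate}
\begin{proof}
For $X\to Y$ we have $D(X)=\varprojlim_{T\to Y}D(X\times_YT)$. Termwise adjoints that commute with the transition functors assemble to an adjoint on the limits \cite[Corollary 4.7.4.18]{Lur17}. All the required identities can be checked over each $T$. This proves (1) and (3). For (2), if $X=\varinjlim X_a$, then $M\mapsto\varinjlim(X_a\to Y)_\sharp(M|_{X_a})$ is the left adjoint. Base change and the projection formula hold term by term.
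\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:initial}]
Each $S\in\C$ defines a presheaf on $\Bas$, and we define $\SH(S)$ by the limit above. By Theorem \ref{thm:cover} and (S4), every $\tau$-cover of a basic stack is refined by an affine one. So the extension to $\C$ of any $\tau$-sheaf on $\Bas$ has descent along all $\tau$-covers, and along their base changes to presheaves.

Let $f:X\to S$ be smooth. To see that it is $\SH$-smooth, we may take $S$ basic, by Lemma \ref{lem:kan}(1). Choose a $\tau$-cover $X_0\to X$ with $X_0$ fundamental. Then $X_0\to S$ is affine, and the diagonal of $f$ is quasi-affine. So all terms of the \v Cech nerve are smooth and quasi-affine over $S$, and Lemma \ref{lem:kan}(1) and (2) apply. Localization is Lemma \ref{lem:kan}(3). Homotopy invariance and Thom stability can be checked over each basic $T\to S$. Thus $\SH$ is motivic.

Let $D$ be motivic. We claim that $D$ is the extension of $D|_\Bas$. Both have $\tau$-descent, and they agree on $\Bas$. Let $W\to S$ be as in Theorem \ref{thm:cover}. If $S$ has quasi-affine diagonal, the terms of the \v Cech nerve are quasi-affine over powers of $W$, hence basic. So the two agree at $S$. In general the terms are representable over $W$, so they have quasi-affine diagonal. This proves the claim.

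The morphism of Proposition \ref{prp:basic} therefore extends uniquely to a transformation $\SH\to D$. It commutes with every $f_\sharp$, by the formulas in the proof of Lemma \ref{lem:kan}.
\end{proof}

\section{Pullback Formalisms and 6-Functor Formalisms}\label{S:6FF}

\begin{proof}[Proof of Theorem \ref{thmX:mot}]
Let $D$ be motivic. By Theorems \ref{thm:bundle} and \ref{thm:generate}, the proper maps lie in every projectively $D$-saturated collection, and in every $P_\phi$. A constructible formalism receiving a morphism from a motivic one is motivic. This gives strong projectivity and \eqref{eq:star}. The remaining assertions follow from Theorem \ref{thm:initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX:6FF}]
We first treat a class of compactifiable maps, and then extend by $\tau$-descent.

\emph{Step 1.} Let $I$ be the collection of open immersions in $\C$. Let $P$ consist of the composites of closed maps and of maps $\operatorname{Proj}\Sym\mathcal F\to S$ with $\mathcal F$ finitely presented. Both collections are stable under composition, base change and diagonals, and consist of truncated maps. Let $E_0$ consist of the composites of maps in $I\cup P$.

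On a noetherian stack, closed substacks and coherent sheaves extend from open substacks. By (S1), each generator of $P$ over an open substack of $S\in\C$ therefore extends to a generator over $S$. By induction, every map in $E_0$ has the form $pj$ with $p\in P$ and $j\in I$. Under these hypotheses, \cite[Lemmas 6.23 and 6.24]{Mag25b} give an equivalence
\[
\VFF(\C,E_0)\simeq\PPF(\C).
\]

\emph{Step 2.} Every quasi-affine map in $E$ lies in $E_0$. Indeed, by (S1) it is a finitely presented immersion into some $\Spec\Sym\mathcal F$, which is open in $\operatorname{Proj}\Sym(\mathcal F\oplus\Oc)$. Given $q:X\to Y$ in $E$, choose $\tau$-covers $Y'\to Y$ and $X'\to X\times_YY'$ by fundamental stacks. Then $X'\to Y'$ is affine by (S4), and so $X'\to X\times_YY'$ is quasi-affine. Both maps lie in $E_0$.

Let $\tau^!$ be the topology generated by the $\tau$-covers in $E_0$. We have just verified the hypothesis of \cite[Proposition B.6]{Mag25b}, which refines \cite[Proposition 3.4.8]{HM24}. Its conclusion is that restriction from $E$ to $E_0$ is an equivalence on the categories of 6-functor formalisms for which $D^*$ is a $\tau$-sheaf and $D^!|_{E_0}$ is a $\tau^!$-sheaf. Now $D^!$ has descent along any $D^*$-pseudocover by suave maps in $E_0$ \cite[Lemma B.15]{Mag25b}. So both sheaf conditions hold for every Voevodsky-6-functor formalism with $D^*$ motivic.

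\emph{Step 3.} It remains to check that, in the extension to $E$, a smooth (resp.\ proper) map $f$ is suave (resp.\ prim) against every $q\in E$. Since $D^*$ has the relevant base change for $f$, this can be tested after base change along the pseudocover $Y'\to Y$ \cite[Lemma B.13]{Mag25b}. By $D^!$-descent, it can then be tested against the maps in the \v Cech nerve of $X'\to X\times_YY'$ and their composites to $Y'$ \cite[Lemma B.12]{Mag25b}. All of these lie in $E_0$.

Thus $\VFF(\C,E)\to\PPF(\C)$ is an equivalence over the motivic formalisms. The theorem now follows from Theorem \ref{thmX:mot}.
\end{proof}

\section{Counterexamples}\label{S:counter}

Both parts of Theorem \ref{thmX:sharp} come from one construction. Voevodsky's axioms test stabilizers only through their action on vector bundles. So we glue fixed-point theories along a subgroup that vector bundles cannot see.

Let $\C$ be any category of stacks, and let $k$ be an algebraically closed field over $R$. Let $H\subseteq G$ be one of the following pairs of $k$-groups.
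\begin{itemize}
\item[(a)] $H=1$, and $G$ is anti-affine: it is smooth and connected, and $\Oc(G)=k$.
\item[(b)] $k=\mathbb C$, $G$ is the symmetric group $\mathfrak S_3$, and $H$ is generated by a transposition.
\end{itemize}
In both cases, a representation of $G$ on which $H$ acts trivially is trivial.

\subsection{A formalism built from fixed points}

\begin{lem}\label{lem:fixed}
Let $V\to T$ be a smooth $G$-equivariant map of algebraic spaces of finite type over $k$, with trivial action on $T$. Then the fixed-point functors $V^G$ and $V^H$ are smooth algebraic spaces over $T$.
\begin{proof}
In case (b), the fixed points form a finite limit of algebraic spaces, and the infinitesimal lifting criterion holds by averaging.

In case (a), we show that $V^G$ is open in $V$. Let $v$ be a fixed $k$-point. Then $G$ acts trivially on every infinitesimal neighbourhood of $v$, since it has no nontrivial representations. So the stabilizer monomorphism $\mathrm{Stab}\to G\times V$ is \'etale along $G\times\{v\}$. Hence $\mathrm{Stab}$ contains an open $O\subseteq G\times V$ whose image $V'\subseteq V$ is a neighbourhood of $v$. As $G$ is irreducible, multiplication $O\times_VO\to G\times V'$ is smooth and surjective. It factors through $\mathrm{Stab}$, so $G$ acts trivially on $V'$.
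\end{proof}
\end{lem}

Extend $\SH$ by limits from algebraic spaces of finite type over $k$ to presheaves on them, and call the result $\SH_k$. By Lemma \ref{lem:kan}, it satisfies the motivic axioms for representable smooth maps, closed maps and vector bundles.

For $S\in\C$, let $S^G$ be the presheaf $T\mapsto\mathrm{Map}(T\times\B G,S)$. Define $S^H$ and $S^1$ in the same way. If $X\to S$ is representable, the base changes of $X^G\to S^G$ to algebraic spaces have the form $V^G\to T$. So $(-)^G$ and $(-)^H$ preserve smooth maps, by Lemma \ref{lem:fixed}. They also preserve fibre products, closed maps, complements and vector bundles.

Restriction to $H$ and the trivial homomorphism give maps
\[
S^G\xrightarrow{\ \rho\ }S^H\xleftarrow{\ \iota\ }S^1.
\]
The map $\iota$ is an open immersion. In case (a) it is the identity. In case (b) it is a monomorphism of finite type, and it is formally \'etale because the trivial homomorphism from a finite group has no deformations in characteristic zero. The naturality squares of $\iota$ are Cartesian for representable maps, and those of $\rho$ are Cartesian for closed maps.

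Let $L(S)$ be the category of triples
\[
N\in\SH_k(S^G),\qquad M\in\SH_k(S^H),\qquad\alpha:N\to\rho^*M,
\]
with componentwise tensor product and pullback. Let $D(S)$ be its quotient by the kernel of the functor $(N,M,\alpha)\mapsto(N,\iota^*M)$. As a localization of $L(S)$, it consists of the triples with $M\simeq\iota_*\iota^*M$. In case (a), $D=L$.

\begin{prp}\label{prp:exotic}
$D$ is a motivic pullback formalism on $\C$.
\begin{proof}
For smooth $f$, the left adjoint of $f^*$ on $L$ sends a triple to $(f_\sharp N,f_\sharp M)$, with structure map $f_\sharp N\to f_\sharp\rho^*M\to\rho^*f_\sharp M$. For closed $i$, the functor $i_*$ is computed componentwise, since it commutes with $\rho^*$. So base change, the projection formula, localization and homotopy invariance for $L$ can all be checked on components. The kernel defining $D$ is a tensor ideal stable under $f^*$, $f_\sharp$ and $i_*$. Hence these properties pass to $D$.

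Let $V$ be a vector bundle on $S$. Let $Q\subseteq S^G$ be the open and closed locus where $G$ acts trivially on $V$. Every $\iota_*M$ vanishes on the open and closed locus of $S^H$ where $H$ acts nontrivially on $V$. So $\rho^*\iota_*M$ vanishes away from $Q$. Therefore $D(S)$ is the product of $\SH_k(S^G\setminus Q)$ and the category defined like $D(S)$ with $Q$ in place of $S^G$.

In the first factor, $\Th(V)$ is $\Th(V^G)$. In the second, it is the image of $\Th(V^H)$ under the symmetric monoidal functor $M\mapsto(\rho^*M,M,\id)$. Both objects are invertible.
\end{proof}
\end{prp}

\subsection{Failure of properness}

\begin{proof}[Proof of Theorem \ref{thmX:sharp}(1)]
One direction is Theorem \ref{thmX:mot}. For the other, recall that an algebraic group over a field is non-affine exactly when it contains an anti-affine subgroup with a nonzero abelian variety as a quotient \cite[Theorems 1 and 2]{Bri17}.

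Suppose that a stack in $\C$ has a non-affine stabilizer at a point $u$ of an atlas. Such a subgroup and its quotient spread out over a nonempty open subset of $\overline{\{u\}}$. So there is a non-affine stabilizer at a point of finite type. It follows that $\C$ contains $S=\B G_0$, where $G_0$ is an anti-affine group over a field with a nonzero abelian quotient $A=G_0/G_0'$. It also contains the smooth proper map $f:X=\B G_0'\to S$. Apply case (a) to the base change $G$ of $G_0$ to an algebraic closure $k$.

Suppose that $f$ is $D$-quasi-proper. The projection formula says that $\underline\Hom([X],-)=f_*f^*$ is $D(S)$-linear, so $[X]$ is dualizable. Evaluation at the tautological point of $S^G$ is a symmetric monoidal functor $D(S)\to\Fun(\Delta^1,\SH(k))$. Since $G$ has no fixed point on $A_k$, this functor sends $[X]$ to the arrow $0\to[A_k]$. A dualizable object of the arrow category must be an invertible arrow. But $[A_k]$ has the unit as a retract, so it is nonzero. This is a contradiction.
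\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX:sharp}(2)]
We use case (b). Let $Z\subset\aff^3$ be the union of the coordinate axes, permuted by $G=\mathfrak S_3$. Glue the six copies of $Z$ in $G\times Z$ by identifying $(g,z)$ with $(g',z)$ whenever $z\ne0$ and $gz=g'z$. This is a gluing along open subsets, and it yields an \'etale groupoid $\Gamma\rightrightarrows Z$. Let $S$ be the quotient stack. It has one point with stabilizer $G$, whose complement is $j:\Gm\to S$.

The normalization of $Z$ descends to a finite map $f:X\to S$, which is invertible over $\Gm$. Its fibre at the origin consists of three points, permuted transitively by $G$. Let $s\in S^G(\mathbb C)$ be the origin, with the identity homomorphism of $G$. Then $s$ lies in the open complement $o:O\to S^G$ of the image of the finite map $X^G\to S^G$.

Suppose that $f$ is $D$-quasi-proper. Since $f_*$ commutes with $j_\sharp$, the object $j_\sharp1\in D(S)$ lies in the image of $f_*$. So it receives no nonzero maps from objects killed by $f^*$, such as the triples $(o_\sharp N,0,0)$ with $N\in\SH_k(O)$. Represent $j_\sharp1$ by the local triple with structure map
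\[
\alpha:j_\sharp1\to\rho^*\iota_*j_\sharp1.
\]
Maps from $(o_\sharp N,0,0)$ to this triple are maps $N\to\operatorname{fib}(\alpha)|_O$. Hence $\alpha$ is invertible over $O$, and in particular at $s$.

The source of $\alpha$ vanishes at $s$. To compute the target, let $\gamma$ generate $H$. The fixed scheme $Z^H$ is the open part of $Z\times_SS^H$ lying in the sheet $\{\gamma\}\times Z$ of $\Gamma$. So $Z^H\to S^H$ is \'etale. We have $(Z^H)_{\mathrm{red}}=\aff^1$, the origin maps to $\rho(s)$, and the preimage of $\iota$ is $j_0:\Gm\to\aff^1$. By smooth base change and localization, the target of $\alpha$ at $s$ is the fibre of $j_{0*}1$ at the origin.

If this fibre vanished, then $j_{0\sharp}1\simeq j_{0*}1$, and the localization sequence of $1\in\SH(\aff^1)$ would split. The resulting idempotent would take different values at $0$ and $1$, contradicting homotopy invariance. So $f$ is not $D$-quasi-proper.
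\end{proof}

\begin{thebibliography}{AHHLR24}

\bibitem[AHHLR24]{AHHLR24} J. Alper, J. Hall, D. Halpern-Leistner and D. Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024), arXiv:2205.08623.

\bibitem[Alp14]{Alp14} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[Ayo07]{Ayo07} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque \textbf{314--315} (2007).

\bibitem[Bri17]{Bri17} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94} (2017), 53--126.

\bibitem[CD19]{CD19} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Cho24]{Cho24} C. Chowdhury, \emph{Motivic homotopy theory of algebraic stacks}, Ann. K-Theory \textbf{9} (2024).

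\bibitem[CLL25]{CLL25} B. Cnossen, T. Lenz and S. Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[Cno23]{Cno23} B. Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory: two approaches}, Ph.D. thesis, Bonn, 2023.

\bibitem[DG22]{DG22} B. Drew and M. Gallauer, \emph{The universal six-functor formalism}, Ann. K-Theory \textbf{7} (2022), 599--649.

\bibitem[DK24]{DK24} A. Dauser and J. Kuijper, \emph{Uniqueness of six-functor formalisms}, arXiv:2412.15780.

\bibitem[Elk73]{Elk73} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[Gro17]{Gro17} P. Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem[Hab75]{Hab75} W. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

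\bibitem[HM24]{HM24} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Hoy17]{Hoy17} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017), 197--279.

\bibitem[HR15]{HR15} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[KR24]{KR24} A. A. Khan and C. Ravi, \emph{Generalized cohomology theories for algebraic stacks}, Adv. Math. \textbf{458} (2024), 109975.

\bibitem[LMB00]{LMB00} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lur17]{Lur17} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mag25a]{Mag25a} R. Magen, \emph{Universal properties and constructions of pullback formalisms in terms of invariance and stability}, arXiv:2510.17702.

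\bibitem[Mag25b]{Mag25b} R. Magen, \emph{Geometric criteria for 6-functor formalisms in the setting of pullback formalisms}, arXiv:2511.09371.

\bibitem[Mag26]{Mag26} R. Magen, \emph{The localization theorem for the motivic homotopy theory of complex analytic stacks and other geometric settings}, arXiv:2605.14470.

\bibitem[MV99]{MV99} F. Morel and V. Voevodsky, \emph{$\aff^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Rob15]{Rob15} M. Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem[Ryd15]{Ryd15} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[Ryd23]{Ryd23} D. Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem[Voe01]{Voe01} V. Voevodsky, \emph{Lectures on cross functors}, notes by P. Deligne, 2001.

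\bibitem[Voe03]{Voe03} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\bibitem[Vol21]{Vol21} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\bibitem[Zav23]{Zav23} B. Zavyalov, \emph{Poincar\'e duality in abstract 6-functor formalisms}, arXiv:2301.03821.

\end{thebibliography}

\end{document}
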